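\documentclass[reqno,10pt]{amsart}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\G}{\Gamma}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\dG}{\operatorname{div}_\Gamma}
\newcommand{\DG}{\Delta_\Gamma}
\newcommand{\iG}{\int_\Gamma}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\def\bB{\mathbf{B}}\def\bF{\mathbf{F}}\def\bH{\mathbf{H}}\def\bI{\mathbf{I}}
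\def\bL{\mathbf{L}}\def\bP{\mathbf{P}}\def\bQ{\mathbf{Q}}\def\bW{\mathbf{W}}
\def\bX{\mathbf{X}}\def\bb{\mathbf{b}}\def\be{\mathbf{e}}\def\ff{\mathbf{f}}
\def\bk{\mathbf{k}}\def\bn{\mathbf{n}}\def\bu{\mathbf{u}}\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}\def\bz{\mathbf{z}}

\begin{document}

\title[Large-data Navier--Stokes theory on closed manifolds]{Stationary Navier--Stokes equations on closed manifolds: Regular solutions for large data in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q30, 35B45, 35B65, 58J05, 76D03}
\keywords{PDEs on manifolds, Navier--Stokes, large data, head pressure, monotonicity formula, invariant density, Leray--Schauder degree}

\begin{abstract}
We study the stationary tangent Navier--Stokes equations on a closed $C^{1,1}$ manifold of arbitrary dimension $d\ge2$. For the Bochner and surface diffusion operators, we prove that a solution in $\bW^{1,p}\times\LL^p$, $p>d$, exists for every force in $\bW^{-1,p}$ that satisfies the compatibility conditions of the linear problem. There is no restriction on the size of the force or on the sign of the curvature, and smooth data give smooth solutions. For $d\ge5$, results of this kind were previously available only in flat geometry. The main step is an explicit a-priori bound for the $\bW^{1,p}$ norm of a solution in terms of its energy, which holds in the presence of any bounded zeroth-order term. We also treat a prescribed divergence of arbitrary size. For the Hodge Laplacian this problem is always solvable, up to a harmonic field in the force. For the Bochner Laplacian it can fail to have a solution, in every dimension.
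\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a compact, connected submanifold $\G$ of $\R^N$ that has no boundary, has dimension $d\ge2$, and is of class $C^{1,1}$. This covers closed hypersurfaces ($N=d+1$), flat tori and, by Nash's theorem, all smooth closed connected Riemannian manifolds. The subject of this paper is the tangent Navier--Stokes system
\begin{equation}\label{NS}\tag{\textbf{NS}}
-\Delta_\star\bu+\alpha\bu+(\nG\bu)\bu+\nG\pi=\ff,\qquad \dG\bu=g,
\end{equation}
for a tangential velocity $\bu$ and a pressure $\pi$ of zero mean. Here $\Delta_\star$ is the Hodge Laplacian $\Delta_H$, the Bochner Laplacian $\Delta_B$, or the surface diffusion operator $\Delta_S$. The constant $\alpha\ge0$ is a friction coefficient, and the main case is $\alpha=0$.

We ask whether \eqref{NS} has a regular solution when the data are large. There are two obstacles. If $d\ge5$, the energy space $\bH^1$ is supercritical and the usual bootstrap gives nothing. If $g$ is large, the usual energy estimate itself fails. We remove the first obstacle on every $\G$. We remove the second under a curvature condition, which always holds for $\Delta_H$ and cannot be omitted for $\Delta_B$.

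\subsubsection*{Preliminary notations}
We mostly follow \cite{BNS2}. The projection onto the tangent space is $\bP$, and $\nG$, $\dG$, $\DG$ are the covariant gradient, the divergence and the Laplace--Beltrami operator. Thus $(\nG\bv)\bw$ is the covariant derivative of $\bv$ along $\bw$. We set
\[
D_\G\bv:=\tfrac12(\nG\bv+\nG^T\bv),\qquad \Om(\bv):=\nG\bv-\nG^T\bv .
\]
A tangential field is \emph{parallel} if $\nG\bv=0$, \emph{Killing} if $D_\G\bv=0$, and \emph{harmonic} if $\Om(\bv)=0$ and $\dG\bv=0$. The Ricci tensor $\Ric$ is defined a.e.\ by the Gauss equation and is bounded. On a hypersurface with normal $\bnu$ and Weingarten map $\bB=\nG\bnu$, it equals $\operatorname{tr}(\bB)\bB-\bB^2$.

All function spaces are over $\G$. The norms of $\LL^q$ and $\WW^{m,q}$ are $\|\cdot\|_q$ and $\|\cdot\|_{m,q}$, and $q^*:=q/(q-1)$. The subscripts $\#$, $t$ and $\sigma$ indicate zero mean, tangentiality and zero divergence. We write $\bW^{-1,q}_t:=(\bW^{1,q^*}_t)'$.

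The operators $-\Delta_H$, $-\Delta_B$, $-\Delta_S$ are understood weakly, through the respective forms
\begin{equation}\label{forms}
\iG\tfrac12\Om(\bu):\Om(\bv)+\dG\bu\,\dG\bv,\qquad \iG\nG\bu:\nG\bv,\qquad 2\iG D_\G\bu:D_\G\bv .
\end{equation}
We label them $j=0,1,2$, in this order. An exponent $p\in(d,\infty)$ is fixed throughout, and the data satisfy $(\ff,g)\in\bW^{-1,p}_t\times\LL^p_\#$. A \emph{regular solution} is a weak solution $(\bu,\pi)\in\bW^{1,p}_t\times\LL^p_\#$. Its velocity is H\"older continuous.

\subsection{Background}

\subsubsection*{Closed manifolds}
The equations on manifolds and the choice of viscous operator are discussed in \cite{EM,JOR}. Dindo\v{s} and Mitrea \cite{DM} solved the stationary problem on domains in smooth manifolds for $d\le4$. Benavides, Nochetto and Shakipov \cite{BNS1,BNS2} developed an $\LL^p$ theory on closed hypersurfaces of limited regularity. For $\G$ of class $C^2$ and $\Delta_\star=\Delta_B$, they solve \eqref{NS} for every force when $g=0$ and $d\le4$ \cite[Theorem~1.3]{BNS2}, and for small data in any dimension \cite[Theorem~1.4]{BNS2}. They observe that their large-data argument gives no explicit bound for $\|\bu\|_{1,p}$ when $p>2$, and they ask whether $C^{1,1}$ regularity of $\G$ suffices.

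\subsubsection*{Flat geometry in high dimensions}
Regularity of energy solutions is known up to $d=4$ \cite{Ge}. For $d\ge5$, Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR1,FR2} combined a maximum principle for the head pressure $\theta=\pi+\frac12|\bu|^2$ with weighted estimates for the pressure and the energy. They obtained regular solutions on the torus for $5\le d\le15$ \cite{FR3,FR4}. Struwe \cite{St} treated $\R^5$ and the five-dimensional torus, and Li and Yang \cite{LY} treated $\R^d$ for $d\le15$.

Wang and Yang \cite{WY} recently removed the restriction on the dimension, for bounded forces on $\R^d$ and on the flat torus. They bound a Morrey norm of $\bu$ in terms of $\theta_+$, and then bound $\theta_+$ by a small enough power of that norm. Ma \cite{Ma} and Gui, Liu, Wang and Xie \cite{GLWX} extended this to homogeneous solutions, and \cite{Ma} simplifies the proof.

These arguments use that the source $\ff\cdot\bu$ in the equation for $\theta$ is linear in $\bu$, with a bounded coefficient. On a curved manifold, $\Delta_B$ and $\Delta_S$ add a multiple of $\Ric\bu\cdot\bu$ to that source. This term has no sign and has the same homogeneity as $\theta$. Moreover, the available Morrey bound for $|\bu|^2$ just fails to control its Newtonian potential.

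\subsubsection*{Prescribed divergence}
A nonzero $g$ models sources and sinks, or the normal motion of an inextensible membrane \cite{JOR}. The existence results known to us require $g$ to be small \cite{FS,Kim,BNS2}. The reason is that the energy identity contains the term $\iG g\theta$, which is quadratic in $\bu$. The same difficulty occurs in Leray's problem with prescribed boundary fluxes; see \cite{KPR}.

\subsection{Statements of the main results}

The first theorem concerns large forces.

\begin{thm}[large forces]\label{thm:force}
Let $d\ge2$, $p\in(d,\infty)$ and $\alpha=0$.
\begin{enumerate}[(a)]
\item Let $\G$ be a hypersurface and $\Delta_\star=\Delta_B$. There is $\varepsilon=\varepsilon(\G,p)>0$ such that \eqref{NS} has a regular solution for every $\ff\in\bW^{-1,p}_t$ and every $g\in\LL^p_\#$ with $\|g\|_p\le\varepsilon$. All regular solutions with such data satisfy
\begin{equation}\label{main-bound}
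\|\bu\|_{1,p}+\|\pi\|_p\le\exp\big(C(1+\|\ff\|_{-1,p})^{\beta}\big),
\end{equation}
where $C=C(\G,p)$ and $\beta=\beta(d)$.
\item Let $\G$ have any codimension, let $g=0$, and let $\Delta_\star=\Delta_S$ (resp.\ $\Delta_B$). Then \eqref{NS} has a regular solution if and only if $\ff\in\bW^{-1,p}_t$ annihilates all Killing (resp.\ parallel) fields. In that case there is one that is $\LL^2$-orthogonal to these fields and satisfies \eqref{main-bound}.
\end{enumerate}
\end{thm}

Regular solutions are as smooth as the data allow. On a $C^{m+2,1}$ hypersurface with $(\ff,g)\in\bW^{m,p}_t\times\WW^{m+1,p}_\#$, they belong to $\bW^{m+2,p}_t\times\WW^{m+1,p}_\#$ by \cite[Theorems~1.5 and~6.1]{BNS2}. If $\G$, $\ff$ and $g$ are smooth, they are smooth by the standard elliptic bootstrap.

The second theorem concerns large divergence.

\begin{thm}[large divergence]\label{thm:div}
Let $d\ge2$ and $p\in(d,\infty)$.
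\begin{enumerate}[(a)]
\item Assume $j\Ric\le\alpha\bP$ a.e., which always holds for $\Delta_H$. For every $(\ff,g)\in\bW^{-1,p}_t\times\LL^p_\#$ there is a harmonic field $\bz$ such that \eqref{NS} with force $\ff-\bz$ has a regular solution. One has $\bz=0$ if the first Betti number of $\G$ vanishes, or if $j\Ric<\alpha\bP$ on almost every tangent space.
\item There are a smooth closed hypersurface of dimension $d$, a smooth $g$ of zero mean, and arbitrarily small smooth forces for which \eqref{NS}, with $\Delta_\star=\Delta_B$ and $\alpha=0$, has no weak solution in $\bH^1_t\times\LL^1$.
\end{enumerate}
\end{thm}

A harmonic field is locally a gradient, so $\bz$ amounts to a multivalued pressure. On a flat torus it is the mean pressure gradient, which is needed even for $g=0$. Part (b) shows that the restriction on $g$ in Theorem~\ref{thm:force}(a) cannot be dropped.

Both existence results rest on one a-priori estimate. For a bounded matrix field $\bQ=\bP\bQ\bP$, set
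\[
a_\bQ(\bu,\bv):=\iG\tfrac12\Om(\bu):\Om(\bv)+\bQ\bu\cdot\bv=\iG\Om(\bu):\nG\bv+\bQ\bu\cdot\bv,
\]
and consider the problem
\begin{equation}\label{NSQ}
a_\bQ(\bu,\bv)+\iG(\nG\bu)\bu\cdot\bv-\iG\pi\dG\bv=\langle\ff,\bv\rangle\quad\forall\,\bv\in\bW^{1,p^*}_t,\qquad \dG\bu=g .
\end{equation}
After a shift of the pressure, \eqref{NS} is the case $\bQ=\alpha\bP-j\Ric$; see Section~\ref{sec:laplacians}. A skew part of $\bQ$ represents a Coriolis force.

\begin{thm}[energy controls regularity]\label{thm:apriori}
Let $d\ge2$ and $p\in(d,\infty)$. Every regular solution of \eqref{NSQ} satisfies
\[
\|\bu\|_{1,p}+\|\pi\|_p\le\exp(C\Lambda^\beta),\qquad \Lambda:=1+\|\bu\|_{1,2}+\|\ff\|_{-1,p}+\|g\|_p,
\]
where $C=C(\G,p,\|\bQ\|_\infty)$ and $\beta=\beta(d)$. No sign or smallness condition is imposed on $\bQ$, $\ff$ or $g$.
\end{thm}

We outline the proof. As in \cite{WY}, we couple $\theta_+$ to the critical Morrey norm of $\bu$ through the pressure identity of Frehse and R\r{u}\v{z}i\v{c}ka. As in \cite{LY,Ma}, we test the equation for $\theta$ with a power of $\theta_+$. The curvature and the rough part of the force then produce terms that contain $|\bu|^2$. We interpolate these between a power $|\bu|^a$ with $a<2$, which is a form-bounded potential, and $|\bu|^4$, which is controlled by the Morrey norm and the energy. This gains enough to close the estimate. Next, we prove a version of the weighted energy estimate of \cite{FR1,FR2} with polynomial constants. It locates an explicit scale below which the Morrey norm of $\bu$ is small, and the convective term can then be absorbed in the linear estimate.

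For large $g$ we obtain the energy bound by testing the momentum equation with $\mu\bu+\nG\mu$, where the density $\mu$ is chosen to make this field divergence-free. The upper and lower bounds for $\mu$ depend on $g$ but not on the size of $\bu$.

\subsubsection*{Summary of the main contributions}
As far as we know, the following are new.
\begin{itemize}
\item Regular solutions for large forces on curved closed manifolds of dimension $d\ge5$, including round spheres.
\item Large forces of negative order, and the explicit bound \eqref{main-bound}, for $d\ge5$. Both are new on the flat torus as well.
\item Solvability on closed manifolds for a divergence of arbitrary size, and the counterexample for $\Delta_B$.
\end{itemize}
We do not prove that every $\bH^1$ weak solution is regular. For forces in $\bW^{-1,q}_t$ with $d/2<q\le d$, we obtain solutions in $\bW^{1,q}_t$ only for an open dense set of forces (Proposition~\ref{prop:dense}).

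Sections~\ref{sec:prelim} and~\ref{sec:stokes} contain the linear tools. Section~\ref{sec:apriori} proves Theorem~\ref{thm:apriori}, and Section~\ref{sec:existence} proves existence for \eqref{NSQ}. Theorems~\ref{thm:force} and~\ref{thm:div} are deduced in Section~\ref{sec:laplacians}.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:apriori}, the constants hidden in $\lesssim$ depend only on $\G$, the exponents involved, and $\|\bQ\|_\infty$.

\subsection{Calculus on \texorpdfstring{$\G$}{the manifold}}

Given a center $y\in\G$, we write
\[
\rho(x):=|x-y|,\qquad \bX(x):=\bP(x)(x-y)=\tfrac12\nG\rho^2,\qquad B_r=B_r(y):=\{x\in\G:\rho(x)<r\}.
\]
All estimates are uniform in $y$. The measure of $B_r$ is comparable to $r^d$ for $r\le1$. The next lemma is classical for smooth $\G$. Appendix~\ref{app} verifies it for $C^{1,1}$.

\begin{lemma}[calculus identities]\label{lem:calc}
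\begin{enumerate}[(i)]
\item For $\bv\in\bW^{1,1}_t$ we have $\iG\dG\bv=0$ and $|\nG v_k-(\nG^T\bv)\be_k|\lesssim|\bv|$, where $v_k=\bv\cdot\be_k$ are the Cartesian components. For $\phi\in\WW^{2,1}$, the Hessian $\nG^2\phi:=\nG\nG\phi$ is symmetric.
\item For $1<q<\infty$, $\bu\in\bW^{1,q}_t$ and $\bv\in\bW^{1,q^*}_t$,
\begin{equation}\label{weitz}
\iG\nG^T\bu:\nG\bv=\iG\dG\bu\,\dG\bv-\iG\Ric\bu\cdot\bv .
\end{equation}
\item Almost everywhere, $|\nG\bX-\bP|\lesssim\rho^2$ and $0\le\rho^2-|\bX|^2\lesssim\rho^4$.
\end{enumerate}
\end{lemma}

Taking $\bu=\bv$ in \eqref{weitz} gives Gaffney's inequality
\begin{equation}\label{gaffney}
\|\bv\|_{1,2}\lesssim\|\Om(\bv)\|_2+\|\dG\bv\|_2+\|\bv\|_2,\qquad\bv\in\bH^1_t .
\end{equation}
We use two expressions for the convective term:
\begin{gather}
(\nG\bu)\bu=\Om(\bu)\bu+\tfrac12\nG|\bu|^2,\label{lamb}\\
\iG(\nG\bu)\bu\cdot\bv=-\iG(\nG\bv)\bu\cdot\bu-\iG(\dG\bu)\,\bu\cdot\bv.\label{transport}
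\end{gather}
The second comes from integrating $\dG((\bu\cdot\bv)\bu)$. It holds for $(\bu,\bv)$ in $\bW^{1,p}_t\times\bW^{1,p^*}_t$ or in $\bH^1_t\times\bW^{1,\infty}_t$.

\subsection{The Laplace--Beltrami problem}

In charts, $\DG$ is uniformly elliptic with Lipschitz coefficients. Hence, for $1<q<\infty$, it defines isomorphisms
\begin{equation}\label{LB}
\WW^{2,q}_\#\to\LL^q_\#,\qquad \WW^{1,q}_\#\to(\WW^{1,q^*}_\#)',\qquad \LL^q_\#\to(\WW^{2,q^*}_\#)',
\end{equation}
whose inverses $\DG^{-1}$ agree on common data. This is standard Calder\'on--Zygmund theory. See \cite{BNS1} and \cite[\S2.2]{BNS2} for hypersurfaces; the codimension plays no role. In particular,
\begin{equation}\label{lift}
\bw_g:=\nG\DG^{-1}g\quad\text{satisfies}\quad \dG\bw_g=g,\quad\Om(\bw_g)=0,\quad\|\bw_g\|_{1,p}+\|\bw_g\|_\infty\lesssim\|g\|_p .
\end{equation}

\subsection{Morrey-type inequalities}

Let $V\ge0$. Decomposition into dyadic shells gives
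\begin{equation}\label{dyadic1}
\int_{B_t}V\le Kt^a\ \ \text{for all }t\le R\quad\Longrightarrow\quad\int_{B_R}\rho^{-b}V\lesssim KR^{a-b}\qquad(0\le b<a).
\end{equation}
Summing a geometric series gives, for any $r_0>0$ and $r_i:=2^{-i}r_0$,
\begin{equation}\label{dyadic2}
\sum_{i\ge0}r_i^{-b}\int_{B_{4r_i}}V\lesssim\iG\rho^{-b}V\qquad(b>0).
\end{equation}
For $0<\ell\le1$ we define the Morrey norms
\[
[w]_\ell^2:=\sup_{y\in\G,\ 0<r\le\ell}\ r^{2-d}\int_{B_r(y)}|w|^2,\qquad [w]:=[w]_1 .
\]
Both parts of the next lemma are known in flat space. The first is proved by Hedberg's method \cite{He,Ad}, and the second is the usual form bound for Kato potentials.

\begin{lemma}[Morrey inequalities]\label{lem:morrey}
\begin{enumerate}[(i)]
\item For $1<q<\infty$, $0<\ell\le1$ and $w\in\WW^{1,q}$,
\[
\|w\|_{2q}^2\lesssim[w]_\ell\big(\|\nG w\|_q+\ell^{-1}\|w\|_q\big).
\]
\item If $d\ge3$ and $0\le a<2$, then $\iG|w|^a\psi^2\lesssim[w]^a\|\psi\|_{1,2}^2$ for all $\psi\in\HH^1$.
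\end{enumerate}
\end{lemma}

\begin{proof}
The Euclidean potential estimate, applied in a graph chart, gives for a.e.\ $x$ and all $r\le1$
\begin{equation}\label{potential}
|w(x)|\lesssim\int_{B_r(x)}|x-x'|^{1-d}|\nG w(x')|\,dx'+r^{-d}\int_{B_r(x)}|w| .
\end{equation}

(i) Let $\cM$ be the maximal operator, $K:=[w]_\ell$ and $H:=\cM(|\nG w|)(x)$. For $r\le\ell$, the first term in \eqref{potential} is $\lesssim rH$ and the second is $\lesssim\min\{K/r,\cM w(x)\}$. Choose $r=\min\{\ell,(K/H)^{1/2}\}$. This yields $|w(x)|^2\lesssim KH+K\ell^{-1}\cM w(x)$. Now take $\LL^q$ norms.

(ii) Let $V:=|w|^a$. H\"older's inequality gives $\int_{B_t}V\lesssim[w]^at^{d-a}$, so $\iG\rho^{2-d}V\lesssim[w]^a$ by \eqref{dyadic1}. Let $I$ be the integral operator on $\G$ with kernel $|x-x'|^{1-d}$. The kernel of $I^2$ is $\lesssim|x-x'|^{2-d}$. Hence, for $\zeta\ge0$,
\[
\|I(V^{1/2}\zeta)\|_2^2\lesssim\iint\frac{\zeta(x)V^{1/2}(x')\,\zeta(x')V^{1/2}(x)}{|x-x'|^{d-2}}\le\iint\frac{\zeta(x)^2V(x')}{|x-x'|^{d-2}}\lesssim[w]^a\|\zeta\|_2^2 .
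\]
By duality, $V^{1/2}I$ has norm $\lesssim[w]^{a/2}$ on $\LL^2$. Finally, $|\psi|\lesssim I(|\nG\psi|+|\psi|)$ by \eqref{potential}.
\end{proof}

Part (i) applies to tangential fields, because $|\nG|\bu||\le|\nG\bu|$.

\section{Tangent Stokes equations}\label{sec:stokes}

We need the linear theory for the form $a_\bP$, on $C^{1,1}$ manifolds of any codimension. The proof uses the decoupling of pressure and velocity from \cite{ORZ,BNS2}.

\begin{proposition}[well-posedness of tangent Stokes]\label{prop:stokes}
Let $2\le q<\infty$ and $(\ff,g)\in\bW^{-1,q}_t\times\LL^q_\#$. There is a unique $(\bu,\pi)\in\bH^1_t\times\LL^2_\#$ such that
\begin{equation}\label{stokes}
a_\bP(\bu,\bv)-\iG\pi\dG\bv=\langle\ff,\bv\rangle\quad\forall\,\bv\in\bH^1_t,\qquad\dG\bu=g .
\end{equation}
It satisfies $\|\bu\|_{1,q}+\|\pi\|_q\lesssim\|\ff\|_{-1,q}+\|g\|_q$. We write $\bu=\cS(\ff,g)$.
\end{proposition}

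\begin{proof}
By \eqref{gaffney}, $a_\bP$ is coercive on $\bH^1_{t,\sigma}$. The operator $\nG\DG^{-1}$ is a bounded right inverse of $\dG:\bH^1_t\to\LL^2_\#$. The Babu\v{s}ka--Brezzi theorem therefore settles the case $q=2$.

Let $q>2$ and $D:=\|\ff\|_{-1,q}+\|g\|_q$. Testing with $\bv=\nG\phi$ gives $\iG\pi\DG\phi=-\iG g\phi-\langle\ff,\nG\phi\rangle$. Hence $\|\pi\|_q\lesssim D$ by \eqref{LB}. By \eqref{weitz},
\[
\iG\nG\bu:\nG\bv=\langle\ff,\bv\rangle+\iG(\pi+g)\dG\bv-\iG(\bu+\Ric\bu)\cdot\bv .
\]
Take $\bv=\phi\,\bP\be_k$ with $\phi\in\HH^1$. Since $\bP$ is Lipschitz, Lemma~\ref{lem:calc}(i) gives
\[
\Big|\iG\nG u_k\cdot\nG\phi\Big|\lesssim D\|\phi\|_{1,q^*}+\iG|\bu||\nG\phi|+\iG(|\bu|+|\nG\bu|)|\phi| .
\]
Suppose that $\bu\in\bW^{1,s}_t$, where $2\le s\le\tilde s\le q$ and $\frac1s-\frac1{\tilde s}\le\frac1{2d}$. By Sobolev embedding, the right-hand side is $\lesssim(D+\|\bu\|_{1,s})\|\phi\|_{1,\tilde s^*}$. Then \eqref{LB} gives $\|\bu\|_{1,\tilde s}\lesssim D+\|\bu\|_{1,s}$. Starting at $s=2$, we reach $q$ in finitely many steps.
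\end{proof}

By density, \eqref{stokes} extends to $\bv\in\bW^{1,q^*}_t$.

\begin{corollary}[representation of the force]\label{cor:force}
Every $\ff\in\bW^{-1,p}_t$ can be written as
\begin{equation}\label{force}
\langle\ff,\bv\rangle=\iG\bF:\nG\bv+\ff_0\cdot\bv-h\dG\bv,
\end{equation}
where $\bF=\bP\bF\bP$ is skew, $\ff_0$ is tangential, $\iG h=0$, and $\|\bF\|_p+\|\ff_0\|_\infty+\|h\|_p\lesssim\|\ff\|_{-1,p}$.
\end{corollary}

\begin{proof}
Let $(\ff_0,h)$ solve \eqref{stokes} with $g=0$, and put $\bF:=\Om(\ff_0)$. Recall that $\WW^{1,p}\subset\LL^\infty$.
\end{proof}

\section{A-priori estimates for tangent Navier--Stokes}\label{sec:apriori}

This section proves Theorem~\ref{thm:apriori}. Fix a regular solution of \eqref{NSQ}, represent $\ff$ by \eqref{force}, and set
\[
\theta:=\pi-h+\tfrac12|\bu|^2,\qquad\Om:=\Om(\bu),\qquad\bb:=\bQ\bu-\ff_0,\qquad\bk:=g\bu-\bb .
\]
We also use $U:=1+|\bu|$ and $G:=\Lambda+|\bF|$. They satisfy
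\begin{equation}\label{sizes}
\|G\|_p\lesssim\Lambda,\qquad|\bb|\lesssim|\bu|+\Lambda,\qquad|\bF\bu+\bb|\lesssim GU,\qquad|\bk|\lesssim(1+|g|)|\bu|+\Lambda .
\end{equation}

\subsection{The head pressure}

\begin{lemma}[head pressure identities]\label{lem:head}
We have $\theta\in\WW^{1,p}$ and $\|\theta\|_1\lesssim\Lambda^2$. For all $\phi\in\HH^2$,
\begin{equation}\label{pressure}
\iG\big(\tfrac12|\bu|^2-\theta\big)\DG\phi-(\nG^2\phi)\bu\cdot\bu=\iG\bk\cdot\nG\phi .
\end{equation}
For all $\phi\in\WW^{1,p}$,
\begin{equation}\label{bernoulli}
\iG\nG\theta\cdot(\nG\phi+\phi\bu)+\frac12\iG\phi|\Om|^2=\iG\phi\big(\tfrac12\bF:\Om-\bb\cdot\bu\big)-\iG(\bF\bu+\bb)\cdot\nG\phi .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lamb}, the momentum equation reads
\begin{equation}\label{momentum}
\iG(\Om-\bF):\nG\bv+\iG(\Om\bu+\bb)\cdot\bv-\iG\theta\dG\bv=0 .
\end{equation}
For $\bv=\nG\phi$ the first integral vanishes, because $\Om-\bF$ is skew. Thus
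\begin{equation}\label{poisson}
\iG\theta\DG\phi=\iG(\Om\bu+\bb)\cdot\nG\phi .
\end{equation}
Since $\Om\bu+\bb\in\bL^p$, \eqref{LB} gives $\theta\in\WW^{1,p}$. Inserting \eqref{lamb} and \eqref{transport} into \eqref{poisson} gives \eqref{pressure}.

Choose $\phi$ in \eqref{poisson} with $\DG\phi=\operatorname{sign}\theta-c$, where $c\in[-1,1]$ is the mean of $\operatorname{sign}\theta$. Then $\|\nG\phi\|_\infty\lesssim1$. Since $\iG\theta=\frac12\|\bu\|_2^2$, we obtain $\|\theta\|_1\lesssim\Lambda^2$.

Finally, $\bv=\phi\bu$ in \eqref{momentum} gives
\[
\frac12\iG\phi(\Om-\bF):\Om-\iG(\Om-\bF)\bu\cdot\nG\phi+\iG\phi\,\bb\cdot\bu+\iG\phi\,\bu\cdot\nG\theta=0 .
\]
By \eqref{poisson} and density, $\iG(\nG\theta+\Om\bu+\bb)\cdot\nG\phi=0$. The sum of these two identities is \eqref{bernoulli}.
\end{proof}

In Sections~\ref{sec:mono}--\ref{sec:weighted} we assume $d\ge4$ and write
\[
s:=\frac{d^2}{2(d-2)},\qquad M:=\Lambda^2+\|\theta_+\|_s .
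\]
Both $\bu$ and $\theta$ are bounded, and $\nG\bu\in\LL^p$. Therefore all quantities absorbed below are finite.

\subsection{A monotonicity formula}\label{sec:mono}

\begin{proposition}[almost monotonicity]\label{prop:mono}
There is $R_0=R_0(\G)\in(0,\frac12]$ such that, for $0<r\le R\le R_0$,
\begin{equation}\label{mono}
r^{2-d}\int_{B_r}|\bu|^2\lesssim R^{2-d}\int_{B_{2R}}\big(|\bu|^2+|\theta|\big)+MR^{4/d}.
\end{equation}
Moreover,
\begin{equation}\label{morrey}
[\bu]^2+\iG\rho^{-d}(\bu\cdot\bX)^2+\iG\rho^{2-d}|\theta|\lesssim M .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: The test function.}
Let $\rho_r:=(\rho^2+r^2)^{1/2}$. By Lemma~\ref{lem:calc}(iii),
\begin{equation}\label{hessian}
\nG(\rho_r^{2-d}\bX)=\rho_r^{2-d}\bP-(d-2)\rho_r^{-d}\,\bX\otimes\bX+O(\rho_r^{4-d}).
\end{equation}
Let $\chi$ be a smooth cutoff, with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Define
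\[
\phi:=\int_0^\rho\chi(t/R)(t^2+r^2)^{1-d/2}\,t\,dt,\qquad\text{so that}\qquad\nG\phi=\chi(\rho/R)\rho_r^{2-d}\bX .
\]
Then $\phi\in\WW^{2,\infty}$, $|\nG\phi|\le\rho^{3-d}$, and $|\nG^2\phi|\lesssim R^{2-d}$ on $B_{2R}\setminus B_R$. On $B_R$, \eqref{hessian} and Lemma~\ref{lem:calc}(iii) give
\begin{align*}
\DG\phi&=2\rho_r^{2-d}+(d-2)r^2\rho_r^{-d}+O(\rho_r^{4-d}),\\
\tfrac12|\bu|^2\DG\phi-(\nG^2\phi)\bu\cdot\bu&=(d-2)\rho_r^{-d}\big(\tfrac12r^2|\bu|^2+(\bu\cdot\bX)^2\big)+O(\rho_r^{4-d}|\bu|^2).
\end{align*}
If $R_0$ is small, then $\rho_r^{2-d}\le\DG\phi\le(d+1)\rho_r^{2-d}$ on $B_R$. Insert $\phi$ into \eqref{pressure} and write $-\theta=|\theta|-2\theta_+$. This gives
\begin{multline}\label{mono1}
r^{2-d}\int_{B_r}|\bu|^2+\int_{B_R}\big(\rho_r^{-d}(\bu\cdot\bX)^2+\rho_r^{2-d}|\theta|\big)\\
\lesssim R^{2-d}\int_{B_{2R}}\big(|\bu|^2+|\theta|\big)+\int_{B_{2R}}\big(\rho^{2-d}\theta_++\rho^{4-d}|\bu|^2+\rho^{3-d}|\bk|\big).
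\end{multline}

\textbf{Step 2: The error terms.}
For $t\le1$, H\"older's inequality and \eqref{sizes} give
\[
\int_{B_t}\theta_+\lesssim Mt^{d-2+4/d},\qquad\int_{B_t}g^2\lesssim\Lambda^2t^{d-2},\qquad\int_{B_t}|\bk|\lesssim\Lambda(1+[\bu])\,t^{d-2}.
\]
By \eqref{dyadic1}, the last integral in \eqref{mono1} is therefore
\begin{equation}\label{mono2}
\lesssim MR^{4/d}+[\bu]^2R^2+\Lambda(1+[\bu])R\lesssim MR^{4/d}+[\bu]^2R .
\end{equation}
The first term on the right of \eqref{mono1} is $\lesssim R^{2-d}\Lambda^2$, and so is $r^{2-d}\int_{B_r}|\bu|^2$ for $r>R$. Taking the supremum over $y$ and $r$, we find $[\bu]^2\lesssim R^{2-d}\Lambda^2+M+[\bu]^2R$. A fixed small $R$ yields $[\bu]^2\lesssim M$.

Now \eqref{mono1} and \eqref{mono2} give \eqref{mono}. Letting $r\to0$ with $R=R_0$ gives the rest of \eqref{morrey}, since the integrals over $\G\setminus B_{R_0}$ are $\lesssim\Lambda^2$.
\end{proof}

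\subsection{A polynomial bound for the head pressure}

This is the step in which the curvature and the rough force are controlled.

\begin{proposition}[bound for the head pressure]\label{prop:head}
There is $\beta_0=\beta_0(d)$ such that $M\lesssim\Lambda^{\beta_0}$.
\end{proposition}

\begin{proof}
Put $m:=d/2\ge2$, $\psi:=\theta_+^{m/2}$ and $Y:=1+\|\psi\|_{1,2}$. Since $s=md/(d-2)$, Sobolev's inequality gives
\begin{equation}\label{MY}
\|\theta_+\|_s\lesssim Y^{2/m},\qquad M\lesssim\Lambda^2Y^{2/m}.
\end{equation}
By \eqref{morrey}, $[U]^2\lesssim M$. Lemma~\ref{lem:morrey} (Morrey inequalities) thus gives
\begin{equation}\label{Ubounds}
\iG U^4\lesssim M\Lambda^2,\qquad\iG U^a\psi^2\lesssim M^{a/2}Y^2\quad(0\le a<2).
\end{equation}

\textbf{Step 1: The power test.}
Take $\phi=\theta_+^{m-1}\in\WW^{1,p}$ in \eqref{bernoulli}. We have
\[
\iG\nG\theta\cdot\nG\phi=\frac{4(m-1)}{m^2}\|\nG\psi\|_2^2,\qquad\iG\phi\,\bu\cdot\nG\theta=-\frac1m\iG g\psi^2,\qquad|\nG\phi|\le2\psi^{1-2/m}|\nG\psi|,
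\]
with the convention $\psi^0=1$. Also $\frac12\bF:\Om-\frac12|\Om|^2\le\frac18|\bF|^2$. By \eqref{sizes} and Young's inequality, $Y^2\lesssim1+I_1+I_2+I_3+I_4$, where
\[
I_1:=\iG(1+|g|)\psi^2,\quad I_2:=\iG G^2\psi^{2-2/m},\quad I_3:=\Lambda\iG U^2\psi^{2-2/m},\quad I_4:=\iG G^2U^2\psi^{2-4/m}.
\]
We show that each term grows like a power of $Y$ less than two.

\textbf{Step 2: Terms without the velocity.}
Since $1<md/(d-1)<s$, interpolation provides $\eta=\eta(d)\in(0,1)$ with
\[
I_1\lesssim\Lambda\|\theta_+\|_{md/(d-1)}^m\le\Lambda\|\theta\|_1^{m\eta}\|\theta_+\|_s^{m(1-\eta)}\lesssim\Lambda^{1+d}Y^{2-2\eta}.
\]
Since $2m=d<p$, we also have $I_2\le\|G\|_d^2\|\psi\|_2^{2-2/m}\lesssim\Lambda^2Y^{2-2/m}$.

\textbf{Step 3: The curvature term.}
Let $a:=(2m-4)/(m-1)\in[0,2)$, so that $a(1-\frac1m)+\frac4m=2$. By H\"older's inequality, \eqref{Ubounds} and \eqref{MY},
\[
I_3\le\Lambda\Big(\iG U^a\psi^2\Big)^{1-1/m}\Big(\iG U^4\Big)^{1/m}\lesssim\Lambda^2M^{1-1/m}Y^{2-2/m}\lesssim\Lambda^4Y^{2-2/m^2}.
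\]

\textbf{Step 4: The rough force.}
If $d=4$, then $I_4\le\|G\|_4^2\|U\|_4^2\lesssim\Lambda^3M^{1/2}$. If $d\ge5$, set
\[
\delta:=\min\Big\{\frac12,\ \frac2m-\frac2p\Big\},\qquad a:=\frac{2-4\delta}{1-2/m}.
\]
Because $m>2$ and $p>2m$, we have $\delta>1/m$, and hence $0\le a<2$. Moreover $\frac2p+(1-\frac2m)+\delta\le1$. H\"older's inequality and \eqref{Ubounds} give
\[
I_4\lesssim\|G\|_p^2\Big(\iG U^a\psi^2\Big)^{1-2/m}\Big(\iG U^4\Big)^{\delta}\lesssim\Lambda^{2+2\delta}M^{1-\delta}Y^{2-4/m}.
\]
In both cases $I_4\lesssim\Lambda^3MY^{2-4/m}\lesssim\Lambda^5Y^{2-2/m}$.

Altogether, $Y^\gamma\lesssim\Lambda^{1+d}$ with $\gamma:=\min\{2\eta,2/m^2\}$. The claim follows from \eqref{MY}.
\end{proof}

\subsection{A weighted energy estimate}\label{sec:weighted}

Estimate \eqref{morrey} bounds the scaled kinetic energy at each scale. We next bound its sum over all scales.

\begin{proposition}[weighted energy]\label{prop:weighted}
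For every center $y$, we have $\iG\rho^{2-d}|\bu|^2\lesssim M^2$.
\end{proposition}

\begin{proof}
For $d=4$ this follows from Hardy's inequality. Let $d\ge5$ and set
\[
Z^2:=\iG\rho^{4-d}|\nG\bu|^2+\rho^{2-d}|\bu|^2,\qquad T^2:=\iG\rho^{4-d}\theta^2 .
\]
The integral of $g^2+G^2+U^2$ over $B_t$ is $\lesssim Mt^{d-2}$. Hence, by \eqref{dyadic1},
\begin{equation}\label{lower}
\iG\rho^{3-d}(g^2+G^2+U^2)\lesssim M .
\end{equation}

\textbf{Step 1: $Z^2\lesssim M+M^{1/2}T$.}
Let $\phi\in\WW^{2,\infty}$. Take $\bv=\phi\bu$ in \eqref{weitz}. Using $\nG^T\bu:\nG\bu=|\nG\bu|^2-\frac12|\Om|^2$, and \eqref{transport} with $\bv=\nG\phi$, we obtain
\begin{equation}\label{w1}
\iG\phi|\nG\bu|^2-(\nG^2\phi)\bu\cdot\bu=\iG\phi\big(\tfrac12|\Om|^2+g^2-\Ric\bu\cdot\bu\big)+2g\,\bu\cdot\nG\phi .
\end{equation}
Integrating by parts in \eqref{bernoulli} gives
\begin{equation}\label{w2}
\frac12\iG\phi|\Om|^2=\iG\theta(\DG\phi+\bu\cdot\nG\phi+g\phi)+\iG\phi\big(\tfrac12\bF:\Om-\bb\cdot\bu\big)-\iG(\bF\bu+\bb)\cdot\nG\phi .
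\end{equation}
Take $\phi=\rho_r^{4-d}$ and let $r\to0$. Since $\bu$ and $\theta$ are bounded and $\nG\bu,\bF,g\in\LL^p$, dominated convergence shows that both identities hold for $\phi=\rho^{4-d}$. For this function, $\nG\phi=(4-d)\rho^{2-d}\bX$, and \eqref{hessian} gives
\[
-(\nG^2\phi)\bu\cdot\bu=(d-4)\big(\rho^{2-d}|\bu|^2-(d-2)\rho^{-d}(\bu\cdot\bX)^2\big)+O(\rho^{4-d}|\bu|^2).
\]
Thus \eqref{w1}, \eqref{morrey} and \eqref{lower} imply $Z^2\lesssim M+\iG\phi|\Om|^2$. Likewise, \eqref{w2} implies
\[
\iG\phi|\Om|^2\lesssim M+\iG|\theta|\big(\rho^{2-d}|\bu\cdot\bX|+\rho^{4-d}|g|\big)\lesssim M+M^{1/2}T,
\]
where the last step uses Cauchy--Schwarz, \eqref{morrey} and \eqref{lower}.

\textbf{Step 2: A local estimate for $\theta$.}
We claim that, for $0<r\le2\operatorname{diam}\G$,
\begin{equation}\label{localp}
\int_{B_r}\theta^2\lesssim\int_{B_{2r}}\big(|\bu|^4+r^2|\bk|^2\big)+r^{-d}\Big(\int_{B_{2r}}|\theta|\Big)^2 .
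\end{equation}
By \eqref{LB}, there is $\theta_1\in\LL^2_\#$ with
\[
\iG\theta_1\DG\phi=\int_{B_{2r}}\tfrac12|\bu|^2\DG\phi-(\nG^2\phi)\bu\cdot\bu-\bk\cdot\nG\phi\qquad\forall\,\phi\in\HH^2 .
\]
H\"older's and Sobolev's inequalities give $\|\nG\phi\|_{\LL^2(B_{2r})}\lesssim r\|\phi\|_{2,2}$. So $\|\theta_1\|_2^2$ is bounded by a multiple of the first integral on the right of \eqref{localp}.

By \eqref{pressure}, $\theta_2:=\theta-\theta_1$ satisfies $\iG\theta_2\DG\phi=0$ for all $\phi\in\HH^2$ supported in $B_{2r}$. For a smooth cutoff $\zeta$ supported in $B_{2r}$ and any $\phi\in\HH^2$, it follows that
\[
\iG\zeta\theta_2\DG\phi=-\iG\theta_2(2\nG\zeta\cdot\nG\phi+\phi\DG\zeta).
\]
Hence $\zeta\theta_2\in\HH^1$ by \eqref{LB}, and $\theta_2$ is weakly harmonic in $B_{2r}$. The local maximum estimate \cite[Theorem~4.1]{HL} gives $\sup_{B_r}|\theta_2|\lesssim r^{-d}\int_{B_{2r}}|\theta_2|$. Together with the bound for $\theta_1$, this proves \eqref{localp}.

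\textbf{Step 3: $T^2\lesssim MZ^2+M^2$.}
By \eqref{sizes}, $r^2|\bk|^2\lesssim|\bu|^4+r^4(1+g^4)+r^2\Lambda^2$. The last two terms have integral $\lesssim\Lambda^4r^d$ over $B_{2r}$. Lemma~\ref{lem:morrey}(i), with $q=2$, $\ell=1$ and $w=\chi(\rho/(2r))|\bu|$, gives
\[
\int_{B_{2r}}|\bu|^4\lesssim M\int_{B_{4r}}\big(|\nG\bu|^2+r^{-2}|\bu|^2\big).
\]
Therefore \eqref{localp} becomes
\[
r^{4-d}\int_{B_r}\theta^2\lesssim M\int_{B_{4r}}\big(r^{4-d}|\nG\bu|^2+r^{2-d}|\bu|^2\big)+M^2r^4+\Big(r^{2-d}\int_{B_{2r}}|\theta|\Big)^2 .
\]
Sum over $r=2^{1-i}\operatorname{diam}\G$, $i\ge0$. The sum of the left-hand sides is $\gtrsim T^2$. Since $d>4$, \eqref{dyadic2} and \eqref{morrey} bound the sum of the right-hand sides by a multiple of $MZ^2+M^2$.

Steps 1 and 3 give $Z^2\lesssim M^{3/2}+MZ$. As $M\ge1$, we conclude that $Z\lesssim M$.
\end{proof}

\subsection{The \texorpdfstring{$\bW^{1,p}$}{W1p} estimate}

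\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
By \eqref{transport}, $(\bu,\pi)$ solves \eqref{stokes} with right-hand side
\[
\bv\mapsto\langle\ff,\bv\rangle+\iG(\bu-\bQ\bu+g\bu)\cdot\bv+\iG(\nG\bv)\bu\cdot\bu .
\]
Proposition~\ref{prop:stokes} (well-posedness of tangent Stokes) gives
\begin{equation}\label{linear}
\|\bu\|_{1,p}+\|\pi\|_p\lesssim\Lambda+\Lambda\|\bu\|_\infty+\|\bu\|_{2p}^2 .
\end{equation}
We also use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|\bu\|_\infty\lesssim\|\bu\|_{1,p}^{\vartheta}\|\bu\|_2^{1-\vartheta},\qquad\vartheta=\vartheta(d,p)<1 .
\end{equation}

\textbf{Step 1: Case $d\le3$.}
Here $\|(\nG\bu)\bu\|_{3/2}\lesssim\Lambda^2$ and $\bL^{3/2}_t\subset\bW^{-1,3}_t$. Proposition~\ref{prop:stokes} gives $\|\bu\|_{1,q}\lesssim\Lambda^2$ for $q=\min\{p,3\}\ge d$. Hence $\|\bu\|_{2p}\lesssim\Lambda^2$. Then \eqref{linear}, \eqref{GN} and Young's inequality give a bound that is polynomial in $\Lambda$.

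\textbf{Step 2: Case $d\ge4$.}
Let $\epsilon\in(0,1)$ and put $r_i:=2^{-i}\min\{R_0,(\epsilon/M)^{d/4}\}$. By \eqref{dyadic2}, \eqref{morrey} and Proposition~\ref{prop:weighted} (weighted energy), for every center $y$,
\[
\sum_{i\ge0}r_i^{2-d}\int_{B_{2r_i}(y)}\big(|\bu|^2+|\theta|\big)\le C_1M^2 .
\]
Let $J:=\lceil C_1M^2/\epsilon\rceil$. For each $y$, some term with $i\le J$ is at most $\epsilon$. Apply \eqref{mono} with $R=r_i$ for this $i$. It gives $r^{2-d}\int_{B_r(y)}|\bu|^2\lesssim\epsilon$ for all $r\le r_i$. The scale $\ell:=r_J$ does not depend on $y$, so
\[
[\bu]_\ell^2\lesssim\epsilon .
\]
By Lemma~\ref{lem:morrey}(i), $\|\bu\|_{2p}^2\lesssim\epsilon^{1/2}(\|\bu\|_{1,p}+\ell^{-1}\|\bu\|_\infty)$. Fix $\epsilon=\epsilon(\G,p,\|\bQ\|_\infty)$ so small that the first term can be absorbed in \eqref{linear}. With \eqref{GN} we get
\[
\|\bu\|_{1,p}+\|\pi\|_p\lesssim\Lambda+\Lambda^2\ell^{-1}\|\bu\|_{1,p}^\vartheta,
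\qquad\text{so}\qquad
\|\bu\|_{1,p}+\|\pi\|_p\lesssim(\Lambda^2\ell^{-1})^{1/(1-\vartheta)}.
\]
Finally, $\log(1/\ell)\lesssim M^2\lesssim\Lambda^{2\beta_0}$ by Proposition~\ref{prop:head} (bound for the head pressure).
\end{proof}

\section{Existence of solutions for large data}\label{sec:existence}

From now on, constants may depend on $\bQ$. We assume
\begin{equation}\label{nonneg}
a_\bQ(\bv,\bv)\ge0\qquad\forall\,\bv\in\bH^1_{t,\sigma},
\end{equation}
and set $\cN:=\{\bv\in\bH^1_{t,\sigma}:a_\bQ(\bv,\bv)=0\}$. Let $\bQ^s$ be the symmetric part of $\bQ$. By \eqref{nonneg}, $\cN$ is the kernel of the symmetric form $a_{\bQ^s}$ on $\bH^1_{t,\sigma}$. It is finite-dimensional, by \eqref{gaffney} and Rellich's theorem. Each $\bz\in\cN$ satisfies $\bz=\cS(\bz-\bQ^s\bz,0)$, so iterating Proposition~\ref{prop:stokes} shows that $\cN\subset\bW^{1,p}_t$.

Let $\Pi$ be the $\LL^2$-orthogonal projection onto $\cN$. It annihilates gradients. The Peetre--Tartar compactness argument, applied to \eqref{gaffney}, gives
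\begin{equation}\label{coercive}
\|\bv\|_{1,2}^2\lesssim a_\bQ(\bv,\bv)+\|\Pi\bv\|_2^2\qquad\forall\,\bv\in\bH^1_{t,\sigma}.
\end{equation}

\subsection{The invariant density}

Solutions of the adjoint drift equation were used as multipliers for the head pressure by Frehse and R\r{u}\v{z}i\v{c}ka. We need the solution with zero right-hand side, which we estimate by Moser's iteration.

\begin{lemma}[invariant density]\label{lem:density}
Let $\bu\in\bW^{1,p}_t$, $g:=\dG\bu$ and $\gamma:=\|g\|_p$. There is a unique $\mu=\mu_\bu\in\HH^1$ of mean one such that
\begin{equation}\label{invariant}
\iG(\nG\mu+\mu\bu)\cdot\nG\phi=0\qquad\forall\,\phi\in\HH^1 .
\end{equation}
It belongs to $\WW^{1,p}$ and satisfies, with $C=C(\G,p)$,
\begin{equation}\label{mubounds}
e^{-C\gamma}\le\mu\le e^{C\gamma},\qquad\|\nG\mu\|_2\le Ce^{C\gamma}.
\end{equation}
The map $\bu\mapsto\mu_\bu$ is continuous from $\bW^{1,p}_t$ to $\LL^2$.
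\end{lemma}

\begin{proof}
\textbf{Step 1: Existence and positivity.}
The left-hand side of \eqref{invariant} defines a Fredholm operator $L:\HH^1\to(\HH^1)'$ of index zero. Its range annihilates constants, so its kernel is nontrivial. As $\bu$ is bounded, iterating \eqref{LB} shows that the kernel lies in $\WW^{1,p}$.

Let $L\mu=0$, and let $\phi\ge0$ be Lipschitz. Test with $\phi\min\{\mu_+/\epsilon,1\}$ and drop the nonnegative term containing $|\nG\mu|^2$. This gives
\[
\iG\min\{\mu_+/\epsilon,1\}(\nG\mu+\mu\bu)\cdot\nG\phi\le\int_{\{0<\mu<\epsilon\}}\phi|\bu||\nG\mu| .
\]
As $\epsilon\to0$ we obtain $\langle L\mu_+,\phi\rangle\le0$. Since $\langle L\mu_+,1\rangle=0$, it follows that $L\mu_+=0$. By Harnack's inequality \cite[Theorem~8.20]{GT}, $\mu_+$ is either identically zero or everywhere positive. The same holds for $(-\mu)_+$. Thus every nonzero element of the kernel has a strict sign, and the kernel is one-dimensional.

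\textbf{Step 2: Bounds.}
If $\gamma=0$, then $\mu=1$. Let $\gamma>0$, $t\ne0$ and $\psi:=\mu^{t/2}$. Choose $\phi$ in \eqref{invariant} with $\nG\phi=\mu^{t-2}\nG\mu$. Since $\bu-\bw_g$ is divergence-free,
\[
\frac4{t^2}\|\nG\psi\|_2^2=-\frac1t\iG\bu\cdot\nG(\psi^2)=-\frac2t\iG\psi\,\bw_g\cdot\nG\psi .
\]
By \eqref{lift}, this yields
\begin{equation}\label{moser}
\|\nG\psi\|_2\lesssim|t|\gamma\|\psi\|_2 .
\end{equation}
Let $\lambda:=d/(d-1)$, and let a bar denote the mean over $\G$. The Sobolev and Poincar\'e inequalities imply the tight Sobolev inequality \cite[\S6.2]{BGL}
\[
\big(\,\overline{\psi^{2\lambda}}\,\big)^{1/\lambda}\le\overline{\psi^2}+C\,\overline{|\nG\psi|^2}.
\]
For $w=\mu$ or $w=1/\mu$, and $t>0$, put $E(t):=t^{-1}\log\overline{w^t}$. The last two estimates give
\[
E(\lambda t)-E(t)\le t^{-1}\log(1+C\gamma^2t^2).
\]
Sum over $t=\lambda^i/\gamma$, $i\in\mathbb Z$. Since $E(0+)=\overline{\log w}$ and $E(\infty)=\max\log w$, we obtain
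\[
\max\log w-\overline{\log w}\le\gamma\sum_{i\in\mathbb Z}\lambda^{-i}\log(1+C\lambda^{2i})\lesssim\gamma .
\]
Adding the two choices of $w$ shows that the oscillation of $\log\mu$ is $\lesssim\gamma$. As $\mu$ takes the value one, the first part of \eqref{mubounds} follows. The second part follows from \eqref{moser} with $t=2$. Continuity is a consequence of \eqref{mubounds}, Rellich's theorem and uniqueness.
\end{proof}

\subsection{Energy estimates}

We consider two regimes. Each comes with a correction $\bz(\bu)\in\cN$ of the force, which vanishes if $\cN=\{0\}$.
\begin{enumerate}[(I)]
\item Condition \eqref{nonneg} holds, $\|g\|_p\le\varepsilon$, and $\bz(\bu):=\Pi\bu$.
\item $\bQ^s\ge0$ a.e., $g$ is arbitrary, and $\bz(\bu):=\Pi(\mu_\bu\bu)$.
\end{enumerate}

\begin{proposition}[energy estimates]\label{prop:energy}
There is $\varepsilon=\varepsilon(\G,p,\bQ)>0$ such that, in either regime, every regular solution of \eqref{NSQ} with force $\ff-\bz(\bu)$ satisfies
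\[
\|\bu\|_{1,2}+\|\bz(\bu)\|_{1,p}\le Ce^{C\|g\|_p}(1+\|\ff\|_{-1,p}).
\]
\end{proposition}

\begin{proof}
By \eqref{mubounds} and the equivalence of norms on $\cN$, it suffices to bound $\|\bu\|_{1,2}$.

\textbf{Regime (I).}
Test with $\bv:=\bu-\bw_g\in\bH^1_{t,\sigma}$. We have $\Om(\bu)=\Om(\bv)$ and $\Pi\bu=\Pi\bv$. By \eqref{lamb},
\[
a_\bQ(\bv,\bv)+\|\Pi\bv\|_2^2=\langle\ff,\bv\rangle-\iG\bQ\bw_g\cdot\bv-\iG\Om(\bv)\bw_g\cdot\bv .
\]
The last integral is $O(\varepsilon\|\bv\|_{1,2}^2)$ by \eqref{lift}. For small $\varepsilon$ it is absorbed by \eqref{coercive}.

\textbf{Regime (II).}
Write $\mu=\mu_\bu$ and $\bz=\bz(\bu)$, and let $K$ denote constants of the form $Ce^{C\|g\|_p}$. Represent $\ff$ by \eqref{force}. Identity \eqref{bernoulli} holds with $\bb=\bQ\bu-\ff_0+\bz$, and we take $\phi=\mu$ in it. The term containing $\theta$ vanishes by \eqref{invariant}. Also $\iG\bz\cdot(\mu\bu+\nG\mu)=\|\bz\|_2^2$. Hence
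\[
\iG\mu\big(\tfrac12|\Om|^2+\bQ\bu\cdot\bu\big)+\|\bz\|_2^2=\iG\mu\big(\tfrac12\bF:\Om+\ff_0\cdot\bu\big)-\iG(\bF\bu+\bQ\bu-\ff_0)\cdot\nG\mu .
\]
The integrand on the left is nonnegative. Since $p>d$, we have $\|\bF\bu\|_2\lesssim\|\bF\|_p\|\bu\|_{1,2}$. Thus \eqref{mubounds} gives
\begin{equation}\label{en2}
a_\bQ(\bu,\bu)+\|\bz\|_2^2\le K(1+\|\ff\|_{-1,p})(1+\|\bu\|_{1,2}).
\end{equation}
Let $\bn:=\Pi\bu$. In this regime $a_\bQ(\bv,\bv)^{1/2}$ is a seminorm on $\bH^1_t$ that vanishes on $\cN$. Applying \eqref{coercive} to $\bu-\bw_g-\bn$ therefore gives
\[
\|\bu-\bn\|_{1,2}^2\lesssim a_\bQ(\bu,\bu)+\|g\|_p^2 .
\]
Moreover $\iG\mu|\bn|^2=\iG\bz\cdot\bn-\iG\mu(\bu-\bn)\cdot\bn$, so $\|\bn\|_{1,2}\lesssim\|\bn\|_2\le K(\|\bz\|_2+\|\bu-\bn\|_2)$. Consequently $\|\bu\|_{1,2}^2$ is bounded by the right-hand side of \eqref{en2}, with a larger $K$. This proves the claim.
\end{proof}

\subsection{The degree argument}

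\begin{thm}[existence of regular solutions]\label{thm:existence}
In either regime, and for every $\ff\in\bW^{-1,p}_t$, there is a regular solution $(\bu,\pi)$ of \eqref{NSQ} with force $\ff-\bz(\bu)$.
\end{thm}

\begin{proof}
The velocities of these solutions are the fixed points in $\bW^{1,p}_t$ of
\[
\cT_{\ff,g}(\bu):=\cS\big(\ff+\bu-\bQ\bu-(\nG\bu)\bu-\bz(\bu),\,g\big)=\cS(\ff,g)+\cT_{0,0}(\bu).
\]
The map $\bu\mapsto\bu-\bQ\bu-(\nG\bu)\bu-\bz(\bu)$ is continuous from $\bW^{1,p}_t$ to $\bL^p_t$, and bounded on bounded sets. As $\bL^p_t$ embeds compactly in $\bW^{-1,p}_t$, the map $\cT_{\ff,g}$ is continuous and compact.

By Proposition~\ref{prop:energy} (energy estimates) and Theorem~\ref{thm:apriori} (energy controls regularity), the fixed points of $\cT_{\tau\ff,\tau g}$, $0\le\tau\le1$, lie in one open ball $\mathcal B$ centered at the origin.

Next, suppose that $\bu=\tau\cT_{0,0}(\bu)$ with $0\le\tau\le1$. Then $\dG\bu=0$, so $\mu_\bu=1$ and $\bz(\bu)=\Pi\bu$. Testing with $\bu$ gives
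\[
(1-\tau)\,a_\bP(\bu,\bu)+\tau\big(a_\bQ(\bu,\bu)+\|\Pi\bu\|_2^2\big)=0,
\]
and hence $\bu=0$. By homotopy invariance of the Leray--Schauder degree,
\[
\deg(\mathrm{id}-\cT_{\ff,g},\mathcal B,0)=\deg(\mathrm{id}-\cT_{0,0},\mathcal B,0)=1 .\qedhere
\]
\end{proof}

The stability of the degree gives information on all subcritical classes of forces.

\begin{proposition}[rougher forces]\label{prop:dense}
Assume regime (I) and $\cN=\{0\}$. Let $q\ge2$ and $d/2<q\le d$. There is an open dense subset of $\bW^{-1,q}_t$, containing $\bW^{-1,p}_t$, of forces for which \eqref{NSQ} (with $q$ in place of $p$) has a solution in $\bW^{1,q}_t\times\LL^q_\#$.
\end{proposition}

\begin{proof}
Choose $b\in(d,\infty)$ with $\WW^{1,q}\subset\LL^b$. For $a\ge q$, the map $\bu\mapsto(\nG\bu)\bu$ is continuous and bounded from $\bW^{1,a}_t$ to $\bL^{ab/(a+b)}_t$. The latter space embeds compactly in $\bW^{-1,\tilde a}_t$ whenever $\frac1{\tilde a}>\frac1a-(\frac1d-\frac1b)$.

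Hence $\cT_{\ff,g}$ is compact on $\bW^{1,q}_t$. If $\ff\in\bW^{-1,p}_t$, finitely many applications of Proposition~\ref{prop:stokes} show that all fixed points of the two homotopies above lie in $\bW^{1,p}_t$. So the degree is one on a large ball of $\bW^{1,q}_t$. Since $\cT_{\ff',g}-\cT_{\ff,g}=\cS(\ff'-\ff,0)$, it remains one when $\|\ff'-\ff\|_{-1,q}$ is small. Finally, $\bW^{-1,p}_t$ is dense in $\bW^{-1,q}_t$.
\end{proof}

\section{Application to the three Laplacians}\label{sec:laplacians}

By \eqref{weitz}, the three forms in \eqref{forms} equal
\begin{equation}\label{reduction}
a_{-j\Ric}(\bu,\bv)+c_j\iG\dG\bu\,\dG\bv,\qquad c_0=c_1=1,\quad c_2=2 .
\end{equation}
Thus $(\bu,\pi)$ solves \eqref{NS} if and only if $(\bu,\pi-c_jg)$ solves \eqref{NSQ} with $\bQ=\alpha\bP-j\Ric$. Formula \eqref{reduction} also shows that \eqref{nonneg} holds. For $\alpha=0$, the space $\cN$ consists of the harmonic, parallel or Killing fields, according as $j=0$, $1$ or $2$.

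The following lemma extends \cite[Lemma~3.2]{BNS2} from $C^2$ to $C^{1,1}$. As there, the idea is to look at points where the Gauss curvature does not vanish.

\begin{lemma}[absence of parallel fields]\label{lem:parallel}
A closed $C^{1,1}$ hypersurface of dimension $d\ge2$ has no nonzero parallel field in $\bH^1_t$.
\end{lemma}

\begin{proof}
If $\nG\bv=0$, then $|\bv|$ is constant, and \eqref{weitz} gives $\Ric\bv=0$ a.e. Let $\bnu$ be the outward normal. Let $\Sigma$ be the closed set of points $x\in\G$ such that $(x'-x)\cdot\bnu(x)\le0$ for all $x'\in\G$. Maximizing linear functions on $\G$ shows that the Lipschitz map $\bnu$ sends $\Sigma$ onto the unit sphere. By the area formula, the product of the principal curvatures $\kappa_i$ is nonzero on a subset of $\Sigma$ of positive measure.

The $\kappa_i$ are nonnegative a.e.\ on $\Sigma$, so they are all positive on a set of positive measure. There the eigenvalues $\kappa_i\sum_{k\ne i}\kappa_k$ of $\Ric$ are positive, and $\bv=0$. Hence $\bv$ vanishes identically.
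\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:force}]
We are in regime (I). In case (a), $\cN=\{0\}$ by Lemma~\ref{lem:parallel}. Theorem~\ref{thm:existence} gives a solution. Proposition~\ref{prop:energy} and Theorem~\ref{thm:apriori} give \eqref{main-bound} for all regular solutions.

In case (b), every $\bn\in\cN$ is a Killing field. For $\bu\in\bW^{1,p}_{t,\sigma}$, \eqref{reduction} gives $a_\bQ(\bu,\bn)=0$, and \eqref{transport} gives $\iG(\nG\bu)\bu\cdot\bn=0$. Testing \eqref{NSQ} with $\bn$ shows that $\langle\ff,\bn\rangle=0$ is necessary. Conversely, assume this condition and take the solution with force $\ff-\Pi\bu$ from Theorem~\ref{thm:existence}. Testing with $\bn=\Pi\bu$ gives $\|\Pi\bu\|_2^2=\langle\ff,\Pi\bu\rangle=0$. So it is a solution with force $\ff$, and \eqref{main-bound} follows as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
(a) Here $\bQ\ge0$, so Theorem~\ref{thm:existence} applies in regime (II). The space $\cN$ consists of the harmonic fields with $\bQ\bz\cdot\bz=0$ a.e. It is trivial if $\bQ$ is positive definite on almost every tangent space. If the first Betti number vanishes, every harmonic field is a divergence-free gradient, so again $\cN=\{0\}$.

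(b) Write points of $\R^{d+1}$ as $(x',x'')\in\R^2\times\R^{d-1}$, and let
\[
\G:=\big\{(|x'|-2)^2+|x''|^2=1\big\},\qquad\bw:=(-x_2,x_1,0,\dots,0).
\]
The field $\bw$ is tangential and $\nG\bw$ is skew. The principal curvature in the direction of $\bw$ is $\kappa:=(|x'|-2)/|x'|$, and the other $d-1$ principal curvatures equal one. Hence
\[
\Ric\bw=g\bw,\qquad g:=(d-1)\kappa .
\]
On $\G\cong S^1\times S^{d-1}$, the surface measure is $|x'|$ times the product measure. Since $|x'|-2$ is a coordinate function on $S^{d-1}$, we have $\iG g=0$.

Let $\bu\in\bH^1_t$ satisfy $\dG\bu=g$. By \eqref{weitz} and \eqref{transport},
\[
\iG\nG\bu:\nG\bw=-\iG\nG^T\bu:\nG\bw=\iG g\,\bu\cdot\bw,\qquad\iG(\nG\bu)\bu\cdot\bw=-\iG g\,\bu\cdot\bw .
\]
These two terms cancel, and $\dG\bw=0$. So a weak solution can exist only if $\langle\ff,\bw\rangle=0$. This fails for $\ff=\delta\bw$ with any $\delta\ne0$.
\end{proof}

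\appendix

\section{Calculus identities on \texorpdfstring{$C^{1,1}$}{C11} manifolds}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:calc}]
In a $C^{1,1}$ parametrization $\Phi$, the metric is Lipschitz, and the Christoffel symbols are bounded and symmetric. A field $\bv=\sum_i v^i\partial_i\Phi$ belongs locally to $\bW^{1,q}_t$ exactly when its coefficients $v^i$ belong to $\WW^{1,q}$.

(i) The divergence theorem and the symmetry of the Hessian follow from the usual coordinate formulas. Differentiating $\bv=\bP\bv$ along a tangent vector $\be$ gives $\partial_\be\bv-\bP\partial_\be\bv=(\partial_\be\bP)\bv$. This is $O(|\be||\bv|)$, because $\bP$ is Lipschitz.

(ii) By a partition of unity and density, we may assume that $\bv$ is supported in one chart and that the coefficients $u^i$, $v^i$ are smooth. Let $\Phi_\epsilon$ be a mollification of $\Phi$. For small $\epsilon$ it is a smooth immersion near the support of the $v^i$. For the fields with the same coefficients on this immersion, \eqref{weitz} is the classical Ricci identity, integrated by parts. By the Gauss equation, each integrand depends on $\Phi_\epsilon$ only through a continuous function of $(\nabla\Phi_\epsilon,\nabla^2\Phi_\epsilon)$. Now $\nabla\Phi_\epsilon\to\nabla\Phi$ uniformly, and $\nabla^2\Phi_\epsilon\to\nabla^2\Phi$ boundedly a.e. Dominated convergence gives \eqref{weitz}.

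(iii) Taylor's formula in a graph chart and compactness give $|(\bI-\bP(x))(x-y)|\lesssim|x-y|^2$ for all $x,y\in\G$. This proves the second estimate. Differentiating $\bP^2=\bP$ gives $\bP(\partial_\be\bP)\bP=0$. Hence, for tangent $\be$,
\[
(\nG\bX)\be=\be+\bP(\partial_\be\bP)(\bI-\bP)(x-y)=\be+O(\rho^2|\be|).\qedhere
\]
\end{proof}

\end{document}
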